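\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Stab{{\rm Stab}}
\def\Vol{{\rm Vol}}
\def\Area{{\rm Area}}
\def\rad{{\rm rad}}
\def\FF{{\mathcal F}}
\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\KK{{\mathcal K}}
\def\TT{{\mathcal T}}
\def\W{{\mathcal W}}
\def\J{{\mathcal J}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{The average size of the $5$-Selmer group of elliptic curves is $6$ with a power-saving error term, in short intervals, and by Faltings height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

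In this article we show that the average size of the $5$-Selmer group, over the elliptic curves $E/\Q$ of height less than $X$, differs from $6$ by $O(X^{-1/72+\epsilon})$. The estimate behind this is uniform, both in the region containing the coefficients and in the congruence conditions imposed on them. It follows that the average is also $6$ in many families of density zero, and when elliptic curves are ordered by Faltings height.

To state the results, write each elliptic curve over $\Q$ in its unique form $E_{A,B}:y^2=x^3+Ax+B$, where $A,B\in\Z$ and no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. Its height is $H(E_{A,B})=\max\{4|A|^3,27B^2\}$, and the number of curves of height less than $X$ has order $X^{5/6}$. Bhargava and Shankar \cite[Theorem~1]{BS5} proved that the $5$-Selmer group $S_5(E)$ has average size $6$. Their argument has since been carried over to other global fields by Bhargava, Shankar, and Wang \cite{BSW}. It gives an error term of $o(X^{5/6})$, and we know of no better one in the literature. For the $2$-Selmer group, the first power saving was obtained by Shankar and Taniguchi~\cite{ShTa}, who also found a secondary term of order $X^{3/4}$.

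We prove the following theorem.

\begin{theorem}\label{thmain}
For every $\epsilon>0$, we have
$$\sum_{H(E)<X}\#S_5(E)\;=\;6\sum_{H(E)<X}1\;+\;O_\epsilon(X^{59/72+\epsilon}).$$
\end{theorem}

The average is also known to be $6$ in each fixed congruence family \cite[Theorem~2]{BS5}. Our next theorem allows the family to shrink as $X$ grows.

\begin{theorem}\label{thshort}
Let $m\geq1$, and let $F$ be the set of curves $E_{A,B}$ of height less than $X$ for which $A$ and $B$ lie in two given intervals and $(A,B)$ lies in a given subset of $(\Z/m\Z)^2$. Then
$$\sum_{E\in F}\#S_5(E)\;=\;6\cdot\#F\;+\;O_\epsilon(m^{5/6}X^{59/72+\epsilon}),$$
where the implied constant depends on $\epsilon$ alone.
\end{theorem}

For instance, fix $\delta<1/72$. Then the average tends to $6$ in every rectangle containing a proportion $X^{-\delta}$ of the curves of height less than $X$. In particular, it is $6$ when curves are ordered by $\max\{|A|^\tau,|B|\}$ for any $35/24<\tau<36/23$. For $\tau\neq3/2$, these orderings are concentrated on sets of curves that have density zero by height.

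The height $H$ depends on a choice of equation. The intrinsic alternative is the Faltings height. We use it in the exponential form $H_F(E)={\rm covol}(\Lambda_E)^{-6}$, where $\Lambda_E\subset\C$ is the period lattice of a minimal equation for $E$. Hortsch \cite{Hortsch} showed that the number of curves with $H_F(E)<X$ is asymptotic to a constant times $X^{5/6}$. The corresponding region of coefficients is unbounded, and an error term $o(X^{5/6})$ does not control the Selmer groups in its tails. A power saving does.

\begin{theorem}\label{thfaltings}
When elliptic curves over $\Q$ are ordered by Faltings height, the $5$-Selmer group has average size $6$. More precisely, the average over $H_F(E)<X$ is $6+O_\epsilon(X^{-1/72+\epsilon})$.
\end{theorem}

By the inequalities of \cite[\S6]{BS5}, in each of these orderings and rectangles the average rank is at most $1.05$ in the limit, and at least $19/24$ of the curves have rank $0$ or $1$. We do not improve the bound $.885$ of \cite{BS5} for the usual ordering. Nor do we expect the exponent $59/72$ to be optimal: the analogy with \cite{ShTa} suggests that the true exponent is $3/4$.

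The proofs start from the method of \cite{BS5}, in which Selmer elements are counted as weighted orbits of lattice points in the $50$-dimensional representation $V=5\otimes\wedge^25$. The coordinates have size $L\asymp X^{1/60}$, and we save a factor of $L^{5/6}$. There are three main steps.

The first concerns the cusp of the fundamental domain, where \cite{BS5} saves $L^{1/10}$. The true exponent in the cusp is the maximum of a piecewise linear function, whose walls come from the root system $E_8$. At a vertex, this function takes a value in $\frac5d\Z$ for some $d\leq6$. Hence any power saving in the cusp implies a saving of $L^{5/6}$, and no new case analysis is needed.

The second concerns the weights, which detect local solubility and correct for multiple integral models. They are not periodic. As in \cite{ShTa}, we expand them into periodic functions, but we do so without classifying the integral models. By allowing negative weights, we first arrange that the weight at $p$ equals $1$ away from a subvariety of codimension two modulo $p$. Results on $p$-adic integrals with parameters then show that the weight is constant on all but a proportion $O(p^{-k-1})$ of the classes modulo $p^k$.

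The third concerns the periods that arise, which can be as large as $L^{5/3}$. These exceed the sides of the regions in which we count. However, the functions are invariant under the group, so their Fourier coefficients are constant on large orbits. Parseval's identity then supplies enough cancellation.

The way we truncate the sieve goes back to Belabas, Bhargava, and Pomerance \cite{BBP}. For large primes we use the geometric sieve and the switching map of \cite{geosieve,BS5}. To discard reducible points we use the determinant method, in the manner of Dietmann \cite{Dietmann}; the Selberg sieve, which Shankar and Tsimerman \cite{ShTs} used for this purpose, would save less.

Section~2 recalls the parametrization. Section~3 contains the estimates for lattice points. In Section~4 we construct the weights, carry out the sieve, and prove a general theorem. Theorems~\ref{thmain}--\ref{thfaltings} are deduced from it in Section~5.

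\section{Parametrization of $5$-Selmer elements}

For a ring $R$, let $V_R=R^5\otimes\wedge^2R^5$. We view its elements as quintuples of alternating $5\times5$ matrices, and write $a_{12}$ for the $(1,2)$-entry of the first matrix. The group
$$G=\{(g_1,g_2)\in\GL_5\times\GL_5:(\det g_1)^2\det g_2=1\}/\{(\lambda,\lambda^{-2})\}$$
acts on $V$. We have $G_\R=\SL_5(\R)^2$ and $G_\Z=\SL_5(\Z)^2$. The group $G$ has class number one and Tamagawa number $5$.

We use Fisher's invariants $c_4,c_6,\Delta\in\Z[V]$ \cite{Fisher1}. They have degrees $20$, $30$, and $60$, they satisfy $c_4^3-c_6^2=1728\Delta$, and $\Delta$ is absolutely irreducible. They agree with the invariants of \cite{BS5} up to powers of $2$ and $3$. For a pair $c=(c_4,c_6)$ with $\Delta(c)\neq0$, put
$$E_c:y^2=x^3-27c_4x-54c_6,\qquad H(c)=\max\{|c_4|^3,c_6^2\}.$$
Let $\W\subset\Z^2$ be the set of invariants of integral Weierstrass equations, and let $\W_p$ be its closure in $\Z_p^2$. The set $\W$ is defined by congruences modulo $1728$ \cite{Kraus}.

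An element $v\in V_K$ with $\Delta(v)\neq0$ defines a $5$-covering of $E_{c(v)}$. We call $v$ {\it soluble} if this covering has a $K$-point. There is a polynomial map $\kappa:{\mathbb A}^2\to V$ over $\Q$ such that $\kappa(c)$ has invariants $c$ and defines the trivial covering. The following statements are due to Fisher, with the group $G$ taken from Bhargava and Ho \cite{BhHo}; they are collected in \cite[\S2]{BS5}.

\begin{theorem}\label{thparam}
Let $K$ be a field of characteristic $0$, and suppose that $\Delta(c)\neq0$.
\begin{itemize}
\item[{\rm (a)}] For $c\in K^2$, the soluble $G_K$-orbits with invariants $c$ correspond to the elements of $E_c(K)/5E_c(K)$. Every element of $V_K$ with invariants $c$ has stabilizer isomorphic to $E_c(K)[5]$.
\item[{\rm (b)}] For $c\in\Q^2$, the everywhere locally soluble $G_\Q$-orbits with invariants $c$ correspond to the elements of $S_5(E_c)$. The orbit of $\kappa(c)$ corresponds to the identity.
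\item[{\rm (c)}] For $c\in\R^2$, there is exactly one $G_\R$-orbit with invariants $c$. It is soluble, and its stabilizer has order $5$.
\item[{\rm (d)}] For $c\in\W_p$, every soluble $G_{\Q_p}$-orbit with invariants $c$ meets $V_{\Z_p}$.
\item[{\rm (e)}] If $v\in V_{\Z_p}$ and $p^2\nmid\Delta(v)$, then $v$ is soluble, and $\{g\in G_{\Q_p}:gv\in V_{\Z_p}\}=G_{\Z_p}$.
\end{itemize}
\end{theorem}
For (d) in this normalization, note that \cite[Theorem~2.1]{Fishermin} gives an integral model of minimal discriminant. Multiplying one of its matrices by a suitable element of $\Z_p$ returns it to the given orbit.

As in \cite{BS5}, an element $v\in V_\Q$ is {\it strongly irreducible} if $\Delta(v)\neq0$ and $v\notin G_\Q\,\kappa(c(v))$. We call $v$ {\it generic} if, in addition, $E_{c(v)}(\Q)[5]=0$.

\section{Counting orbits with a power-saving error term}

Fix an o-minimal expansion of the real field, and a definable family of subsets $\Omega\subset\R^2$. The family of all rectangles suffices for Theorems~\ref{thmain} and~\ref{thshort}. We always intersect $\Omega$ with $\{c:H(c)<X,\ \Delta(c)\neq0\}$. Implied constants may depend on the family and on $\epsilon$, but not on $\Omega$ or $X$.

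Definability is used only through the following fact \cite[Chapter~5]{YC}. If a definable family consists of subsets of a fixed ball, each having empty interior, then their $\eta$-neighborhoods have volume $O(\eta)$, uniformly for $\eta\ll1$.

\subsection{Reduction theory and averaging}

Let $\CC\subset\R^8$ be the cone of pairs $t$ of real diagonal $5\times5$ matrices, each with trace zero and nondecreasing entries. For $\lambda>0$, write $\lambda^t=\exp(t\log\lambda)\in G_\R$. The letter $\alpha$ runs over the $50$ weights of $V$, and $\beta$ runs over the $20$ roots of $G$ that are nonnegative on $\CC$. Put $\rho=\sum\beta$. On $\CC$, the smallest weight is the weight $\alpha_0$ of $a_{12}$. In suitable coordinates identifying $\CC$ with $\R_{\geq0}^8$, namely the $\log s_i$ of \cite[\S3.1]{BS5}, we have
$$\rho=(20,30,30,20,20,30,30,20),\qquad-\alpha_0=(3,6,4,2,4,3,2,1).$$
Thus $\rho\geq-5\alpha_0$ on $\CC$.

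Let $\FF$ be the fundamental domain for $G_\Z\backslash G_\R$ used in \cite{BS5}. Since $\FF$ lies in a Siegel set, there is a compact neighborhood $U$ of $1$ such that $\FF\subset\exp(\CC)U$. The part of $\FF$ lying over a unit ball around $t\in\CC$ has measure $O(e^{-\rho(t)})$. All Haar measures on $G$ are taken with respect to a fixed invariant top form over $\Z$.

Fix a compact semialgebraic set $G_0\subset G_\R$ of positive measure. The point
$$r(c)=X^{1/60}\kappa(X^{-1/3}c_4,X^{-1/2}c_6)$$
has invariants $c$. Define
$$\Psi(v)=\#\{(h,c)\in G_0\times\Omega:v=h\cdot r(c)\}.$$
By Theorem~\ref{thparam}(c), we have $\Psi\leq5$. Moreover, $\int_{G_\R}\Psi(g^{-1}v)\,dg$ equals $5\Vol(G_0)$ if $c(v)\in\Omega$, and $0$ otherwise. Unfolding therefore gives, for every $G_\Z$-invariant function $f$,
\begin{equation}\label{eqavg}
N(f;\Omega):=\sum_{\substack{v\in G_\Z\backslash V_\Z\\c(v)\in\Omega}}\frac{f(v)}{\#\Stab_{G_\Z}(v)}=\frac1{5\Vol(G_0)}\int_\FF\sum_{v\in V_\Z}f(v)\Psi(g^{-1}v)\,dg.
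\end{equation}

Let $L$ be a sufficiently large constant times $X^{1/60}$. For $g\in\FF$, choose $t=t(g)\in\CC$ measurably so that $g\in L^tU$. Then $v\mapsto\Psi(g^{-1}v)$ is supported in the box
$$\BB(g)=\{v\in V_\R:|v_\alpha|\leq L^{1+\alpha(t)}\mbox{ for all }\alpha\}.$$
This box has volume $(2L)^{50}$, and its shortest half-side is
$$\ell=\ell(g):=L^{1+\alpha_0(t)}\leq L.$$
The {\it main body} of $\FF$ is the set where $\ell\geq1$, and the {\it cusp} is the rest. Since $\rho\geq-5\alpha_0$, we have
\begin{equation}\label{eqell}
\int_\FF\ell(g)^{-5/6}\,dg\ll L^{-5/6}.
\end{equation}

\subsection{The cusp and the root system $E_8$}

Our aim in this subsection is the following bound.

\begin{proposition}\label{propcusp}
We have
$$\int_{\substack{g\in\FF\\\ell(g)<1}}\#\{v\in V_\Z\cap\BB(g):v\mbox{ strongly irreducible}\}\,dg\ll L^{50-5/6}(\log L)^8.$$
\end{proposition}

We deduce it from \cite[Proposition~18]{BS5}. That proposition implies that, for every compact set $\KK\subset\{v\in V_\R:\Delta(v)\neq0\}$ and all $\lambda\geq1$,
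\begin{equation}\label{eqbscusp}
\int_\FF\#\{v\in V_\Z\cap\lambda g\KK:v\mbox{ strongly irreducible},\ a_{12}(v)=0\}\,dg\ll_\KK\lambda^{49.9}.
\end{equation}
Indeed, $\KK$ lies in the set $G_0\cdot(R^+(C)\cup R^-(C))$ of \cite[\S3.2]{BS5} once $G_0$ and $C$ are large enough.

For $t\in\CC$, let $V^t\subset V$ be the sum of the weight spaces with $1+\alpha(t)\geq0$, and set
$$\Phi(t)=\sum_\alpha\max\{0,1+\alpha(t)\}-\rho(t).$$
Let $\TT$ be the set of $t\in\CC$ such that $\alpha_0(t)\leq-1$ and $V^t_\Z$ contains a strongly irreducible element.

\begin{lemma}\label{lemstrict}
We have $\Phi(t)<50$ for every $t\in\TT$.
\end{lemma}
\begin{proof}
If $\alpha_0(t)=-1$, then $\Phi(t)=50-\rho(t)\leq45$. So assume that $\alpha_0(t)<-1$, and let $v_0\in V^t_\Z$ be strongly irreducible.

The class of $v_0$ in $H^1(\Q,E_{c(v_0)}[5])$ is nonzero. Subgroups of $\GL_2(\F_5)$ have cyclic Sylow $5$-subgroups, so by the Chebotarev density theorem this class remains nonzero over some $\Q_p$. The map $(g,c)\mapsto g\kappa(c)$ is finite \'etale over $\{\Delta\neq0\}$, so the image of its $\Q_p$-points is closed there. Hence there is an integer $q\geq1$ such that every $v\equiv v_0\pmod q$ in $V_\Z$ is strongly irreducible.

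Let $Q\subset V^t_\R$ be a cube of side $2q$, centered at a multiple of $v_0$ so large that $\Delta$ does not vanish on $Q$. Put $\KK=U^{-1}Q$, and let $\Theta(g)$ be the number of strongly irreducible points of $V_\Z$ in $\lambda g\KK$. The function $\Theta$ is left $G_\Z$-invariant. For $g\in\lambda^tU$, the set $\lambda g\KK$ contains the box $\lambda\cdot\lambda^tQ$. Counting the points of this box that are congruent to $v_0$, we find that
$$\Theta(g)\geq\lambda^{\Phi(t)+\rho(t)}.$$
If $\gamma\in G_\Z$ moves a point of $\lambda^tU$ into $\lambda^tU$, then the entries of each factor of $\gamma$ satisfy $\gamma_{ij}\ll\lambda^{t_i-t_j}$. There are $O(\lambda^{\rho(t)})$ such $\gamma$. Thus the integral of $\Theta$ over the image of $\lambda^tU$ in $\FF$ is $\gg\lambda^{\Phi(t)}$.

Finally, for $g\in\exp(\CC)U$, the norm of the linear form $a_{12}\circ g$ is comparable to the minimum of $\|\xi\circ g\|$ over the nonzero $\xi\in V^*_\Z$. This minimum is left $G_\Z$-invariant. So if $g\in\FF$ lies in the image of $\lambda^tU$, then every $v\in\lambda g\KK$ has $a_{12}(v)\ll\lambda^{1+\alpha_0(t)}$. For large $\lambda$ and integral $v$, this forces $a_{12}(v)=0$. Now \eqref{eqbscusp} gives $\Phi(t)\leq49.9$.
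\end{proof}

\begin{lemma}\label{leme8}
The set $\TT$ is compact, and $\Phi\leq50-5/6$ on $\TT$.
\end{lemma}
\begin{proof}
The hyperplanes $\beta=0$ and $\alpha=-1$ cut $\CC$ into finitely many relatively open faces. On each face, $\Phi$ is affine and $V^t$ is constant. On the boundary of a face, $V^t$ can only grow. Hence $\TT$ is a union of closed faces.

Suppose that a face in $\TT$ contains a ray $t+\R_{\geq0}u$ with $u\neq0$. Then $\alpha(u)\geq0$ for every weight of $V^t$. Take $v\in V^t_\R$ with $\Delta(v)\neq0$. As $s\to\infty$, the vector $\exp(-su)v$ converges to a vector with nonzero discriminant and infinite stabilizer, which is impossible. So $\TT$ is a finite union of polytopes, and it suffices to bound $\Phi$ at a vertex $t$.

The pair $(G,V)$ comes from a $\Z/5\Z$-grading of the Lie algebra of type $E_8$ \cite{Vinberg}. In particular, all the $\alpha$ and $\beta$ belong to one root system of type $E_8$ on $\R^8$. Let $t_0=(0,{\rm diag}(-1,-1,-1,-1,4))$. Then $1+\alpha(t_0)$ and $\beta(t_0)$ lie in $5\Z$ for all $\alpha$ and $\beta$. The vertex $t$ satisfies eight independent equations of the form $\beta(t)=0$ or $\alpha(t)=-1$. Therefore eight independent roots of $E_8$ take integer values at $x=(t-t_0)/5$.

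This says that $x$ is a vertex of an alcove of the affine Weyl group of $E_8$. The coefficients of the highest root are at most $6$. So there is an integer $d\leq6$ such that every root takes a value in $\frac1d\Z$ at $x$. Then all the numbers $1+\alpha(t)$ and $\beta(t)$ lie in $\frac5d\Z$, and so does $\Phi(t)-50$. By Lemma~\ref{lemstrict}, we conclude that $\Phi(t)\leq50-5/d\leq50-5/6$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{propcusp}:}
The integral points of $\BB(g)$ lie in $V^{t}$, where $t=t(g)$, and they number $O(L^{\Phi(t)+\rho(t)})$. So the integrand vanishes unless $t\in\TT$. Cover $(\log L)\TT$ by $O((\log L)^8)$ unit balls. By Lemma~\ref{leme8}, each contributes $O(L^{50-5/6})$. $\Box$

\subsection{Congruence conditions to large moduli}

We next count lattice points in the main body, weighted by an invariant periodic function. The period is allowed to exceed the shortest side of $\BB(g)$.

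\begin{proposition}\label{propcong}
Let $q$ be squarefree, and let $M=M_0\prod_{p\mid q}p^{j_p}$, where $(M_0,q)=1$ and each $j_p\geq2$. Let $\psi=\psi_0\prod_{p\mid q}\psi_p$, where
\begin{itemize}
\item[{\rm (a)}] $\psi_0$ is a function on $V_{\Z/M_0\Z}$, and the mean of $|\psi_0|$ is at most $\mu_0$;
\item[{\rm (b)}] $\psi_p$ is a $G_{\Z_p}$-invariant function on $V_{\Z/p^{j_p}\Z}$ with $|\psi_p|\leq4$, whose support has density $O(\mu_p)$ for some $\mu_p\geq p^{-j_p-1}$.
\end{itemize}
Put $\mu=\mu_0\prod_{p\mid q}\mu_p$ and $W=Mq^{-4/5}$, and let $\bar\psi$ be the mean of $\psi$. If $g$ lies in the main body and $W\ll\ell$, then
$$\sum_{v\in V_\Z}\psi(v)\Psi(g^{-1}v)=\bar\psi\int_{V_\R}\Psi+O\bigl(q^\epsilon\mu L^{50}(W/\ell)^{5/6}\bigr).$$
\end{proposition}

The proof needs some information on the dual representation $V^*$, which is the twist of $V$ by an automorphism of $G$. Let ${\mathfrak g}={\mathfrak{sl}}_5\oplus{\mathfrak{sl}}_5$. Partition $V^*\setminus\{0\}$ into finitely many strata $Z$, according to the value $r(Z)$ of $\dim{\mathfrak g}\xi$ and according to whether both invariants vanish. These conditions are defined over $\Z$ and are preserved by scaling. Let $d(Z)=\dim Z_\C$.

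\begin{lemma}\label{lemstrata}
Every stratum with $Z_\C\neq\emptyset$ satisfies $d(Z)\geq10$ and $\frac45d(Z)\leq r(Z)-\frac32$.
\end{lemma}
\begin{proof}
The closure of any orbit in $\P(V^*)$ contains the closed orbit $\P^4\times{\rm Gr}(2,5)$. Hence $d\geq r\geq10$. Each fiber of the map to the two invariants consists of finitely many orbits \cite{Vinberg}. So if the invariants vanish on $Z$, then $d=r$, and the inequality holds.

Otherwise $d\leq r+2$, and it is enough to show that $r\geq16$. In this case, the closure of an orbit in $Z$ contains a nonzero closed orbit. Its stabilizer in ${\mathfrak g}$ is reductive, and contains neither factor ${\mathfrak{sl}}_5$. Proper reductive subalgebras of ${\mathfrak{sl}}_5$ have dimension at most $16$. So the stabilizer is either a diagonal copy of ${\mathfrak{sl}}_5$ or has dimension at most $32$. Thus $r\geq48-32=16$.
\end{proof}

For $\xi\in V^*_\Z$, put $b_p(\xi)=1$ if $\xi\equiv0\pmod p$, and $b_p(\xi)=p^{-4d(Z)/5}$ if $\xi$ reduces into the stratum $Z$ modulo $p$.

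\begin{lemma}\label{lemdual}
Let $q$ be squarefree and prime to a certain fixed integer. For $R>0$ and $u=Rq^{-4/5}$, we have
$$\sum_{0<|\xi|\leq R}\;\prod_{p\mid q}b_p(\xi)\ll q^\epsilon(u^{10}+u^{50}).$$
\end{lemma}
\begin{proof}
Dividing $\xi$, $R$, and $q$ by $\gcd(\xi,q)$ does not increase $u$. So we may restrict to those $\xi$ that are nonzero modulo every $p\mid q$, and assume that $R\geq1$. At the cost of a factor $O(q^\epsilon)$, we may also fix the stratum $Z_p$ containing $\xi$ modulo each $p\mid q$.

Choose independent integral linear forms $\xi_1,\ldots,\xi_{50}$ in general position. Then the closure of each stratum $Z$ is finite over the space of the first $d(Z)$ forms. This persists modulo all large primes. Let $q_i$ be the product of the primes $p\mid q$ with $d(Z_p)<i$. Once $\xi_1,\ldots,\xi_{i-1}$ are given, $\xi_i$ lies in $O(q^\epsilon)$ classes modulo $q_i$. So the number of $\xi$ is
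\begin{equation}\label{eqdualcount}
\ll q^\epsilon\prod_{i=1}^{50}(1+R/q_i).
\end{equation}
Suppose that $R=q^\tau$ with $0\leq\tau\leq4/5$. Then $1+R/q_i\leq2(q/q_i)^\tau$, and $\prod_i(q/q_i)=\prod_pp^{d(Z_p)}$. Hence the sum is
$$\ll q^\epsilon\prod_{p\mid q}p^{(\tau-4/5)d(Z_p)}\leq q^\epsilon u^{10}.$$
If $R>q^{4/5}$, then \eqref{eqdualcount} is at most $u^{50}$ times its value at $R=q^{4/5}$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{propcong}:}
Moving a fixed finite set of primes from $q$ to $M_0$ changes $W$ by a bounded factor. So we may assume that all the primes dividing $q$ are large.

We first bound the Fourier coefficients $\hat\psi_p(\xi)$, normalized so that $\hat\psi_p(0)$ is the mean of $\psi_p$. They are all $O(\mu_p)$. Suppose that $\xi$ reduces into $Z$ modulo $p$, and write $r=r(Z)$ and $j=j_p$. The stabilizer of $\xi$ modulo $p$ has bounded degree and dimension at most $48-r$. So the orbit of $\xi$ modulo $p$ has $\gg p^r$ elements. On passing from $p^i$ to $p^{i+1}$ the size of the orbit is multiplied by at least $p^r$, because the orbit contains $\xi+p^i{\mathfrak g}\xi$. Hence the orbit modulo $p^j$ has $\gg p^{jr}$ elements. Since $\hat\psi_p$ is constant on this orbit, Parseval's identity and Lemma~\ref{lemstrata} give
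$$\hat\psi_p(\xi)\ll\mu_p^{1/2}p^{-jr/2}\leq\mu_p\,p^{(j+1-jr)/2}\leq\mu_p\,p^{3/2-r}\leq\mu_p\,b_p(\xi).$$
By the Chinese remainder theorem, $\hat\psi(\xi)\ll q^\epsilon\mu\prod_{p\mid q}b_p(\xi)$.

Let $\omega\geq0$ be a smooth function with integral $1$, supported in the unit ball of $V_\R$. Put $Y=W^{5/6}\ell^{1/6}$ and $\omega_Y(v)=Y^{-50}\omega(v/Y)$. Apply Poisson summation, and then Lemma~\ref{lemdual} with $R=2^iM/Y$ for $i\geq0$. Since $W\ll Y$, we obtain, uniformly in $x\in V_\R$,
\begin{equation}\label{eqlocal}
\sum_{v\in V_\Z}\psi(v)\omega_Y(v-x)-\bar\psi\ll\sum_{\xi\neq0}|\hat\psi(\xi)|\Bigl(1+\frac{Y|\xi|}M\Bigr)^{-60}\ll q^\epsilon\mu\,(W/Y)^{10}.
\end{equation}
The same estimate applies to $|\psi|$, so $\sum_v|\psi(v)|\omega_Y(v-x)\ll q^\epsilon\mu$.

The sum in the proposition equals
$$\int_{V_\R}\sum_{v\in V_\Z}\psi(v)\Psi(g^{-1}v)\,\omega_Y(v-x)\,dx.$$
The operator $(Lg)^{-1}$ has norm $O(1/\ell)$. By definability, the points $x$ within distance $Y$ of a discontinuity of $\Psi(g^{-1}\,\cdot\,)$ therefore form a set of volume $O(L^{50}Y/\ell)$. For all other $x$, we may replace $\Psi(g^{-1}v)$ by $\Psi(g^{-1}x)$ and use \eqref{eqlocal}. The total error is $O\bigl(q^\epsilon\mu L^{50}(Y/\ell+(W/Y)^{10})\bigr)$, as required. $\Box$

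\subsection{Nongeneric points and singular reductions are rare in the main body}

Let ${\mathcal Y}\subset V$ be the subscheme on which $\Delta$ and all its partial derivatives vanish. Since $\Delta$ is irreducible, ${\mathcal Y}_\Q$ has codimension at least two.

\begin{proposition}\label{proplines}
Let $g$ lie in the main body, and let $1\leq N\leq\ell$. Among the points $v\in V_\Z\cap\BB(g)$,
\begin{itemize}
\item[{\rm (a)}] at most $O(L^{50+\epsilon}\ell^{-23/24})$ are not generic;
\item[{\rm (b)}] at most $O(L^{50+\epsilon}/N)$ admit a squarefree $q>N$ such that $v$ lies on ${\mathcal Y}$ modulo every prime $p>5$ dividing $q$.
\end{itemize}
\end{proposition}
\begin{proof}
A fixed variety of codimension $k$ contains $O(L^{50}\ell^{-k})$ integral points of any fixed dilate of $\BB(g)$. So we may ignore the points with $\Delta=0$.

Consider two finite \'etale covers of $\{\Delta\neq0\}$. The first is $(h,c)\mapsto h\kappa(c)$, of degree $25$. The second consists of the pairs $(v,P)$ with $P$ a point of order $5$ on $E_{c(v)}$, and has degree $24$. The first is geometrically irreducible because $G$ is connected. So is the second, because it is dominated by the product of $G$ with the irreducible variety of pairs $(c,P)$. Every nongeneric point lifts to a rational point on one of them. On each cover, choose a regular function that is integral over $\Z[V]$ and generates the function field over $\Q(V)$. We obtain absolutely irreducible polynomials $f_1(v,y)$ and $f_2(v,y)$, monic of degree at least $24$ in $y$. For each nongeneric $v\in V_\Z$, one of them has an integer root $y$.

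By Bertini's theorem, there are $e\in V_\Z$ with $\Delta(e)\neq0$ and a nonzero polynomial $D\in\Z[V]$ with the following property. If $D(v)\neq0$, then each $f_i(v+se,y)$ is absolutely irreducible in $s$ and $y$, and $\Delta(v+se)$ has nonzero discriminant in $s$. We average over the segments $\{v+se:0\leq s<\ell\}$, with $v$ running over the integral points of a fixed dilate of $\BB(g)$. The segments with $D(v)=0$ form a proportion $O(1/\ell)$. So it suffices to bound the proportion of relevant $s$ on a segment with $D(v)\neq0$.

For (a), we use \cite[Theorem~1]{BHB}. It shows that an absolutely irreducible polynomial $f\in\Z[s,y]$ of bounded degree has
$$\ll P_2^\epsilon\exp(\log P_1\log P_2/\log T)$$
integral zeros with $|s|\leq P_1$ and $|y|\leq P_2$. Here $P_1\leq P_2$, and $T$ is the largest value of $P_1^aP_2^b$ over the monomials $s^ay^b$ of $f$. We take $P_1=\ell$ and $P_2=L^{O(1)}$. Since $T\geq P_2^{24}$, there are $O(L^\epsilon\ell^{1/24})$ values of $s$.

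For (b), remove from $q$ the primes dividing $30\Delta(e)$; we still have $q\gg N$. Now $q$ divides the discriminant of $\Delta(v+se)$, which is a nonzero integer of size $L^{O(1)}$. This leaves $O(L^\epsilon)$ choices of $q$. For each of them, $s$ is one of the $O(L^\epsilon)$ roots of $\Delta(v+se)$ modulo $q$. So there are $O(L^\epsilon(1+\ell/N))$ values of $s$.
\end{proof}

\section{The average number of $5$-Selmer elements in varying families}

Let $\nu_p$ denote the $p$-adic valuation. We say that a function $\theta=\theta_0\prod_p\theta_p$ on $\{c\in\Z^2:\Delta(c)\neq0\}$ is {\it admissible of level $m$} if the following conditions hold.
\begin{enumerate}
\item The function $\theta_0:\Z^2\to[0,1]$ is periodic modulo $m$ and supported on $\W$.
\item We have $\theta_2=\theta_3=1$. For $p\geq5$, the value $\theta_p(c)\in[0,1]$ depends only on $\nu_p(\Delta(c))$ and $\min\{3\nu_p(c_4),2\nu_p(c_6)\}$, and it equals $1$ when $p^2\nmid\Delta(c)$.
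\end{enumerate}
This allows, for example, the conditions that an equation be minimal, be semistable, or have squarefree discriminant. We write $\bar\theta$ for the integral of $\theta$ over $\hat\Z^2$. In this section we prove the following theorem.

\begin{theorem}\label{thgeneral}
If $\theta$ is admissible of level $m$, then
$$\sum_{c\in\Omega\cap\Z^2}\theta(c)\bigl(\#S_5(E_c)-6\bigr)\ll m^{5/6}X^{59/72+\epsilon}.$$
The implied constant depends only on $\epsilon$ and on the definable family containing $\Omega$.
\end{theorem}

\subsection{Signed weights, and their local masses}

For $p>5$, let $\Sigma_p$ be the set of $v\in V_{\Z_p}$ such that $p^2\mid\Delta(v+pw)$ for all $w\in V_{\Z_p}$. Such $v$ lie on ${\mathcal Y}$ modulo $p$. For $p\leq5$, put $\Sigma_p=V_{\Z_p}$. In all cases, $\Sigma_p$ is a $G_{\Z_p}$-invariant union of classes modulo $p$, and it has measure $O(p^{-2})$.

For $v\in V_{\Z_p}$ with $\Delta(v)\neq0$, finitely many cosets $g\in G_{\Z_p}\backslash G_{\Q_p}$ satisfy $gv\in V_{\Z_p}$. Let $s_p(v)$ be the number of these with $gv\in\Sigma_p$, and let $w_p(v)$ be the number of the others. Both functions are locally constant and depend only on the $G_{\Q_p}$-orbit of $v$.

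\begin{lemma}\label{lemswitch}
If $p^2\mid\Delta(v)$ and $\Delta(v)\neq0$, then $w_p(v)\leq2s_p(v)$. In particular, $s_p(v)\geq1$.
\end{lemma}
\begin{proof}
We may assume that $p>5$. By approximation, we may also assume that $v$ lies in $V_\Z$ and has trivial stabilizer in $G_\Q$. Since $G$ has class number one, the cosets in question then correspond to the $G_\Z$-orbits in $V_\Z\cap G_{\Z[1/p]}\,v$. Now \cite[Lemma~28 and the proof of Theorem~27]{BS5} gives a map from the $G_\Z$-orbits outside $\Sigma_p$ with $p^2\mid\Delta$ to the $G_\Z$-orbits inside $\Sigma_p$. This map is at most two-to-one, and it moves each orbit by an element of $G_{\Z[1/p]}$.
\end{proof}

Let $\sigma_p(v)$ be $1$ if $v$ is soluble over $\Q_p$, and $0$ otherwise. Define a function on $V_{\Z_p}$ by
$$\phi_p(v)=\begin{cases}1&\text{if }v\notin\Sigma_p,\\[.04in]
\dfrac{\theta_p(c(v))\,\sigma_p(v)-w_p(v)}{s_p(v)}&\text{if }v\in\Sigma_p\text{ and }\Delta(v)\neq0,\\[.1in]
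0&\text{otherwise,}\end{cases}$$
and put $\phi(v)=\theta_0(c(v))\prod_p\phi_p(v)$. By Lemma~\ref{lemswitch}, we have $|\phi_p|\leq2$. For $v\in V_{\Z_p}$ with $\Delta(v)\neq0$, we have
\begin{equation}\label{eqorbital}
\sum_{\substack{g\in G_{\Z_p}\backslash G_{\Q_p}\\gv\in V_{\Z_p}}}\phi_p(gv)=\theta_p(c(v))\,\sigma_p(v).
\end{equation}
If $s_p(v)\geq1$, this is immediate from the definition. If $s_p(v)=0$, then $p^2\nmid\Delta(v)$, and both sides equal $1$ by Theorem~\ref{thparam}(e).

\begin{proposition}\label{propmass}
Let $\phi^{\rm gen}$ be the restriction of $\phi$ to the generic points, and let $\bar\phi$ be the integral of $\phi$ over $V_{\hat\Z}$. Then
\begin{equation}\label{eqselmer}
N(\phi^{\rm gen};\Omega)=\sum_{\substack{c\in\Omega\cap\Z^2\\E_c(\Q)[5]=0}}\theta(c)\bigl(\#S_5(E_c)-1\bigr),
\end{equation}
and
\begin{equation}\label{eqmass}
\frac{\Vol(\FF)}{5\Vol(G_0)}\cdot\bar\phi\int_{V_\R}\Psi=5\,\bar\theta\,\Area(\Omega).
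\end{equation}
\end{proposition}
\begin{proof}
Since $G$ has class number one, $G_\Z\backslash G_\Q$ is the restricted product of the sets $G_{\Z_p}\backslash G_{\Q_p}$. So by \eqref{eqorbital}, the integral orbits in a generic rational orbit have total weight $\theta(c)$ if the orbit is locally soluble, and $0$ otherwise. When $c\in\W$, every locally soluble orbit has an integral point, by Theorem~\ref{thparam}(d). Now \eqref{eqselmer} follows from Theorem~\ref{thparam}(b).

For \eqref{eqmass}, we use the change-of-variables formula underlying \cite[Propositions~24 and~33]{BS5}; see also \cite[\S3]{BS2}. There is a constant $\J\in\Q^\times$ such that $\int\Psi=|\J|\Vol(G_0)\Area(\Omega)$, and such that every bounded $G_{\Z_p}$-invariant function $f$ supported on $V_{\Z_p}$ satisfies
$$\int f=|\J|_p\Vol(G_{\Z_p})\int_{\Z_p^2}\frac1{\#E_c(\Q_p)[5]}\sum_{\substack{v\in G_{\Q_p}\backslash V_{\Q_p}\\c(v)=c}}\;\sum_{g\in G_{\Z_p}\backslash G_{\Q_p}}f(gv)\,dc.$$
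The number of soluble orbits with invariants $c$ is
$$\#\bigl(E_c(\Q_p)/5E_c(\Q_p)\bigr)=|5|_p^{-1}\,\#E_c(\Q_p)[5].$$
Write $\theta_0$ as a linear combination of characteristic functions of residue classes, and apply \eqref{eqorbital} at each prime. This gives $\bar\phi=5|\J|^{-1}\,\bar\theta\,\prod_p\Vol(G_{\Z_p})$. Finally, $\Vol(\FF)\prod_p\Vol(G_{\Z_p})$ is the Tamagawa number of $G$, which is $5$.
\end{proof}

\subsection{Approximating the weights by periodic functions}

Put $D_{p,1}=\Sigma_p$. For $k\geq2$, let $D_{p,k}$ be the union of the classes modulo $p^k$ on which $\phi_p$ is not constant. These sets are $G_{\Z_p}$-invariant, and $D_{p,k+1}\subset D_{p,k}$.

\begin{proposition}\label{propregular}
The set $D_{p,k}$ has measure $O(p^{-k-1})$, uniformly in $p$, $k$, and $\theta$.
\end{proposition}

We need two lemmas. For an integer $n\geq1$, the {\it $n$-class} of $x\in\Q_p$ will mean the set $x(1+np\Z_p)$.

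\begin{lemma}\label{lemdefinable}
There are integers $d,n\geq1$ with the following property. For each prime $p$, there are at most $d$ nonzero polynomials $P_i\in\Q_p[V]$, of degree at most $d$, such that $\phi_p(v)$ depends only on the $n$-classes of the values $P_i(v)$.
\end{lemma}
\begin{proof}
Including $c_4$, $c_6$, and $\Delta$ among the $P_i$ accounts for $\theta_p$. Solubility and membership in $\Sigma_p$ are given by first-order formulas in the language of valued fields, which are the same for all $p>5$. Up to the factor $\Vol(G_{\Z_p})$, the numbers $s_p(v)$ and $w_p(v)$ are the volumes of subsets of $G_{\Q_p}$ defined by such formulas, with $v$ as a parameter.

We use the theorem of Cluckers and Loeser on integrals with parameters (\cite{CL}; see also \cite[\S4]{CGH}). For all large $p$, it expresses such a volume as a fixed finite sum of products of terms
$$p^{a(v)},\qquad b(v),\qquad\#T_v,\qquad(1-p^{-i})^{-1}.$$
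Here $a$ and $b$ are definable integer-valued functions, and $T_v$ is a definable family of subsets of a power of $\F_p$. By Pas's quantifier elimination \cite{Pas}, for large $p$ these data, and the two conditions above, depend only on the valuations and leading digits of finitely many fixed polynomials in $v$. This proves the lemma for large $p$, with $n=1$.

For each of the finitely many remaining primes, Denef's theorem \cite{Denef} expresses the volumes as polynomials in terms $p^{a(v)}$ and $b(v)$, with $a$ and $b$ definable. By Macintyre's quantifier elimination \cite{Macintyre}, everything then depends only on the valuations of finitely many polynomials and on their classes modulo $i$-th powers, for some $i$. These are determined by the $n$-classes for a suitable $n$.
\end{proof}

\begin{lemma}\label{lemtube}
Let $P\in\Q_p[V]$ be nonzero of degree at most $d$. The set of $y\in V_{\Z_p}$ for which the $n$-class of $P$ is not constant on $y+p^kV_{\Z_p}$ has measure $O_{d,n}(p^{-k})$.
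\end{lemma}
\begin{proof}
We may ignore the null set where $P(y)=0$. If the $n$-class is not constant, then the polynomial $z\mapsto P(y+p^kz)/P(y)-1$ takes a value of absolute value at least $|n|_p$ on $V_{\Z_p}$. Put $n'=n\,(d!)^{50}$. By Lagrange interpolation, this polynomial has absolute value at least $|n'|_p$ at some point $e\in\{0,\ldots,d\}^{50}$.

Factor $P(y+se)/P(y)=\prod_i(1-s/\tau_i)$ over $\overline\Q_p$. Setting $s=p^k$, we see that some root satisfies $|\tau_i|_p\leq p^{-k}/|n'|_p\leq n'p^{-k}$. On a line in the direction $e$, the polynomial $P$ either vanishes identically or has at most $d$ zeros. So the relevant points of such a line have measure at most $dn'p^{-k}$ in the parameter $s$. Now integrate over the lines, and sum over $e$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{propregular}:}
The case $k=1$ was noted above. For $k\geq2$, consider a class $v_0+pV_{\Z_p}$ in $\Sigma_p$. Apply Lemma~\ref{lemtube}, with $k-1$ in place of $k$, to the polynomials $y\mapsto P_i(v_0+py)$. It shows that $D_{p,k}$ fills a proportion $O(p^{-k+1})$ of this class. Since $\Sigma_p$ has measure $O(p^{-2})$, the proposition follows. $\Box$

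\subsection{The sieve}

\begin{proposition}\label{propsieve}
For $g$ in the main body, we have
$$\sum_{v\in V_\Z}\phi^{\rm gen}(v)\Psi(g^{-1}v)=\bar\phi\int_{V_\R}\Psi+O\bigl(L^{50+\epsilon}(m/\ell)^{5/6}\bigr).$$
\end{proposition}
\begin{proof}
We have $\phi^{\rm gen}\ll L^\epsilon$ on $\BB(g)$, and $\bar\phi\ll1$. So we may assume that $\ell\geq m$. Put $N=(\ell/m)^{5/6}$.

Let $\phi_p^{(1)}=1$. For $k\geq2$, let $\phi_p^{(k)}$ equal $\phi_p$ outside $D_{p,k}$ and $0$ on $D_{p,k}$. For $k\geq1$, set
$$\psi_{p,k}=\phi_p^{(k+1)}-\phi_p^{(k)}.$$
This function is $G_{\Z_p}$-invariant, periodic modulo $p^{k+1}$, bounded by $4$, and supported on $D_{p,k}$. For $n=\prod p^k$, define
$$\psi^{(n)}(v)=\theta_0(c(v))\prod_{p^k\parallel n}\psi_{p,k}(v),\qquad D_n=\{v:v\in D_{p,k}\mbox{ for all }p^k\parallel n\}.$$
If $v$ lies in no $D_n$ with $n>N$, then $\phi(v)=\sum_{n\leq N}\psi^{(n)}(v)$. By Proposition~\ref{propregular}, the set $D_n$ has density $O(n^{-1+\epsilon}\,\rad(n)^{-1})$, where $\rad(n)$ is the product of the primes dividing $n$. We will use repeatedly that $\sum_nn^{-\epsilon}\,\rad(n)^{-1}$ converges. In particular, the means of the functions $\psi^{(n)}$ with $n\leq N$ add up to $\bar\phi+O(N^{-1+\epsilon})$.

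For $n\leq N$, apply Proposition~\ref{propcong} to $\psi^{(n)}$. We let $q$ be the product of the primes dividing $n$ but not $m$, and take $j_p=k+1$ and $\mu_p=p^{-k-1}$ for $p^k\parallel n$. The period $M$ divides $mnq$, so $W\leq mn^{6/5}\leq\ell$. The errors add up to
$$\ll L^{50+\epsilon}\sum_{n\leq N}\frac1{n\,\rad(n)}\Bigl(\frac{mn^{6/5}}\ell\Bigr)^{5/6}\ll L^{50+\epsilon}/N.$$

It remains to bound the contribution of the points $v$ at which $\phi^{\rm gen}$ differs from $\sum_{n\leq N}\psi^{(n)}$. There are $O(L^{50}/\ell^2)$ points of ${\mathcal Y}(\Z)$ in $\BB(g)$, and each contributes $O(N^{1+\epsilon})$, which is acceptable. At any other point, the primes $p$ with $v\in\Sigma_p$ divide a nonzero integer of size $L^{O(1)}$. So both functions are $O(L^\epsilon)$ there, and it suffices to count the points. Proposition~\ref{proplines}(a) handles the nongeneric ones. The rest lie in $D_n$ for some $n>N$, and Proposition~\ref{proplines}(b) handles the case $\rad(n)>N$.

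Suppose then that $\rad(n)\leq N<n$. Pass from $\rad(n)$ to $n$ by multiplying by one prime at a time, and stop on first exceeding $N$. This produces a divisor $n'$ of $n$ and a prime $p\leq N$ such that
$$p^2\mid n',\qquad N<n'\leq pN,\qquad v\in D_{n'}.$$
Apply Proposition~\ref{propcong} to the characteristic function of $D_{n'}$, with $M=n'$, $q=p$, $j_p=\nu_p(n')$, and $\mu_p=p^{-j_p-1}$. This is allowed, because
$$W=n'p^{-4/5}\leq Np^{1/5}\leq N^{6/5}\leq\ell.$$
It shows that $O\bigl(L^{50+\epsilon}/(n'\,\rad(n'))\bigr)$ points $v\in D_{n'}$ have $\Psi(g^{-1}v)\neq0$. The sum over $n'>N$ is $O(L^{50+\epsilon}/N)$.
\end{proof}

\subsection{Counting the curves, and the proof of Theorem \ref{thgeneral}}

The count of the curves themselves is elementary.

\begin{lemma}\label{lemcurves}
We have
$$\sum_{c\in\Omega\cap\Z^2}\theta(c)=\bar\theta\,\Area(\Omega)+O(m^{5/6}X^{59/72}).$$
\end{lemma}
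\begin{proof}
The claim is trivial unless $m\leq X^{1/60}$. Expand $\theta=\sum_n\theta^{(n)}$ over the powerful integers $n$ prime to $6$, where
$$\theta^{(n)}=\theta_0\prod_{p^k\parallel n}(\theta_p-1)\,{\bf 1}_{\nu_p(\Delta)=k}.$$
The function $\theta^{(n)}$ is bounded by $1$ and periodic modulo $mn^2$. Its sum over $\Omega$ is therefore its mean times $\Area(\Omega)$, up to $O(mn^2X^{1/2})$. With $N=X^{1/14}$, the errors for $n\leq N$ add up to $O(mX^{5/7})$.

The congruence $x^2\equiv a^3\pmod n$ has $O(n^\epsilon h)$ solutions $x$, where $h^2$ is the largest square dividing both $n$ and $a^3$. The integers $a$ with $h^2\mid a^3$ are the multiples of a number that is at least $h^{2/3}$. So the number of solutions is $O(n^{1/6+\epsilon})$ on average, both over $a$ modulo $n$ and over $0<|a|\leq X^{1/3}$. In particular, the means of the $\theta^{(n)}$ with $n>N$ add up to $O(N^{-1/3+\epsilon})$.

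Now suppose that $\theta^{(n)}(c)\neq0$ for some $n>N$. There are $O(X^\epsilon)$ such $n$, and $c_4^3-c_6^2=kd^2\neq0$ for some $d>N^{1/3}$. The pairs with $c_4=0$ number $O(X^{1/2})$. Among the others, those with $d\leq X^{3/10}$ number
$$\ll X^{1/3+\epsilon}\sum_{N^{1/3}<d\leq X^{3/10}}d^{1/3}\Bigl(1+\frac{X^{1/2}}{d^2}\Bigr)\ll X^{11/15+\epsilon}+X^{5/6-1/63+\epsilon}.$$
If $d>X^{3/10}$, then $k\ll X^{2/5}$. For given nonzero $c_4$ and $k$, the equation $c_6^2+kd^2=c_4^3$ has $O(X^\epsilon)$ solutions in our range. This gives $O(X^{11/15+\epsilon})$ further pairs. All these errors are acceptable.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thgeneral}:}
Apply \eqref{eqavg} to $\phi^{\rm gen}$. In the cusp, use Proposition~\ref{propcusp} and the bound $\phi^{\rm gen}\ll L^\epsilon$. In the main body, use Proposition~\ref{propsieve}, and integrate the error by \eqref{eqell}. The bound \eqref{eqell} also shows that the cusp has volume $O(L^{-5/6})$. Together with Proposition~\ref{propmass}, this gives
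$$\sum_{\substack{c\in\Omega\cap\Z^2\\E_c(\Q)[5]=0}}\theta(c)\bigl(\#S_5(E_c)-1\bigr)=5\,\bar\theta\,\Area(\Omega)+O\bigl(m^{5/6}L^{50-5/6+\epsilon}\bigr).$$
The same sum over the $c$ with $E_c(\Q)[5]\neq0$ is at most the number of strongly irreducible, nongeneric $G_\Z$-orbits with invariants in $\Omega$. By \eqref{eqavg}, \eqref{eqell}, and Propositions~\ref{propcusp} and~\ref{proplines}(a), this number is $O(L^{50-5/6+\epsilon})$. Since $L^{50-5/6}\asymp X^{59/72}$, the theorem now follows from Lemma~\ref{lemcurves}. $\Box$

\section{Short intervals and the Faltings height}

\noindent{\bf Proof of Theorems \ref{thmain} and \ref{thshort}:}
The equation $y^2=x^3+Ax+B$ has invariants $c=(-48A,-864B)\in\W$, and $H(c)=27648\,H(E_{A,B})$. Let $\theta_0$ be the characteristic function of the pairs $c$ of this form for which $(A,B)$ lies in the given subset of $(\Z/m\Z)^2$ and satisfies the minimality condition at $2$ and $3$. It has period $O(m)$. For $p\geq5$, let $\theta_p$ be the characteristic function of the condition $\min\{3\nu_p(c_4),2\nu_p(c_6)\}<12$. Theorem~\ref{thshort} is now Theorem~\ref{thgeneral} for the family of rectangles, and Theorem~\ref{thmain} is a special case of it. $\Box$

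\vspace{2ex}
\noindent{\bf Proof of Theorem \ref{thfaltings}:}
Let $\theta$ be the characteristic function of the invariants of global minimal Weierstrass equations. A pair $c\in\W$ is minimal at $p$ if and only if $(c_4/p^4,c_6/p^6)\notin\W_p$. Hence $\theta$ is admissible of bounded level.

Every real pair $c$ with $\Delta(c)\neq0$ can be written as $(u^4E_4(\tau),u^6E_6(\tau))$. Here $E_4$ and $E_6$ are the normalized Eisenstein series, $u\in\C^\times$, and $\tau=x+iy$ lies in the standard fundamental domain. The period lattice is then $(2\pi/u)(\Z+\Z\tau)$. We have
$$H_F(c)=(|u|/2\pi)^{12}\,y^{-6},\qquad H(c)\asymp|u|^{12},\qquad|\Delta(c)|\asymp|u|^{12}e^{-2\pi y}.$$
On the fundamental domain, $E_4$ and $E_6$ are power series in $e^{-2\pi y}e^{2\pi ix}$, evaluated within a compact subset of their disc of convergence. So the regions $\{c:H_F(c)<X\}$ form a definable family in $\R_{\rm an,exp}$, and this structure is o-minimal \cite{vdDM}.

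Suppose that $c\in\W$ and $H_F(c)<X$. Since $|\Delta(c)|\geq1$, we have $e^{2\pi y}\ll Xy^6$. Thus $y\ll\log X$, and so $H(c)\ll X(\log X)^6$. We may therefore apply Theorem~\ref{thgeneral} with a constant multiple of $X(\log X)^6$ in place of $X$, obtaining
$$\sum_{H_F(E)<X}\bigl(\#S_5(E)-6\bigr)\ll X^{59/72+\epsilon}.$$
Since $H_F(c)\ll H(c)$, this sum has $\gg X^{5/6}$ terms. The theorem follows. $\Box$

\begin{thebibliography}{99}

\bibitem{BBP} K.\ Belabas, M.\ Bhargava, and C.\ Pomerance, Error estimates for the Davenport--Heilbronn theorems, {\it Duke Math.\ J.} {\bf 153} (2010), 173--210.

\bibitem{geosieve} M.\ Bhargava, The geometric sieve and the density of squarefree values of invariant polynomials, {\tt arXiv:1402.0031}.

\bibitem{BhHo} M.\ Bhargava and W.\ Ho, Coregular spaces and genus one curves, {\it Camb.\ J.\ Math.} {\bf 4} (2016), 1--119.

\bibitem{BS2} M.\ Bhargava and A.\ Shankar, Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves, {\it Ann.\ of Math.} {\bf 181} (2015), 191--242.

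\bibitem{BS5} M.\ Bhargava and A.\ Shankar, The average size of the $5$-Selmer group of elliptic curves is $6$, and the average rank is less than $1$, {\tt arXiv:1312.7859}.

\bibitem{BSW} M.\ Bhargava, A.\ Shankar, and X.\ Wang, Geometry-of-numbers methods over global fields II: Coregular representations, {\tt arXiv:2604.16978}.

\bibitem{BHB} T.\ D.\ Browning and D.\ R.\ Heath-Brown, Plane curves in boxes and equal sums of two powers, {\it Math.\ Z.} {\bf 251} (2005), 233--247.

\bibitem{CGH} R.\ Cluckers, J.\ Gordon, and I.\ Halupczok, Integrability of oscillatory functions on local fields: transfer principles, {\it Duke Math.\ J.} {\bf 163} (2014), 1549--1600.

\bibitem{CL} R.\ Cluckers and F.\ Loeser, Constructible motivic functions and motivic integration, {\it Invent.\ Math.} {\bf 173} (2008), 23--121.

\bibitem{Denef} J.\ Denef, On the evaluation of certain $p$-adic integrals, in {\it S\'eminaire de th\'eorie des nombres, Paris 1983--84}, Progr.\ Math.\ {\bf 59}, Birkh\"auser, 1985, 25--47.

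\bibitem{Dietmann} R.\ Dietmann, On the distribution of Galois groups, {\it Mathematika} {\bf 58} (2012), 35--44.

\bibitem{vdDM} L.\ van den Dries and C.\ Miller, On the real exponential field with restricted analytic functions, {\it Israel J.\ Math.} {\bf 85} (1994), 19--56.

\bibitem{Fisher1} T.\ Fisher, The invariants of a genus one curve, {\it Proc.\ Lond.\ Math.\ Soc.} {\bf 97} (2008), 753--782.

\bibitem{Fishermin} T.\ Fisher, Minimisation and reduction of $5$-coverings of elliptic curves, {\it Algebra \& Number Theory} {\bf 7} (2013), 1179--1205.

\bibitem{Hortsch} R.\ Hortsch, Counting elliptic curves of bounded Faltings height, {\it Acta Arith.} {\bf 173} (2016), 239--253.

\bibitem{Kraus} A.\ Kraus, Quelques remarques \`a propos des invariants $c_4$, $c_6$ et $\Delta$ d'une courbe elliptique, {\it Acta Arith.} {\bf 54} (1989), 75--80.

\bibitem{Macintyre} A.\ Macintyre, On definable subsets of $p$-adic fields, {\it J.\ Symbolic Logic} {\bf 41} (1976), 605--610.

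\bibitem{Pas} J.\ Pas, Uniform $p$-adic cell decomposition and local zeta functions, {\it J.\ Reine Angew.\ Math.} {\bf 399} (1989), 137--172.

\bibitem{ShTa} A.\ Shankar and T.\ Taniguchi, Secondary terms in the first moment of $|{\rm Sel}_2(E)|$, {\tt arXiv:2412.00995}.

\bibitem{ShTs} A.\ Shankar and J.\ Tsimerman, Counting $S_5$-fields with a power saving error term, {\it Forum Math.\ Sigma} {\bf 2} (2014), e13.

\bibitem{Vinberg} \`E.\ B.\ Vinberg, The Weyl group of a graded Lie algebra, {\it Math.\ USSR Izv.} {\bf 10} (1976), 463--495.

\bibitem{YC} Y.\ Yomdin and G.\ Comte, {\it Tame geometry with application in smooth analysis}, Lecture Notes in Math.\ {\bf 1834}, Springer, 2004.

\end{thebibliography}
\end{document}
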